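\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\eps\varepsilon
\newcommand\subs\subseteq
\newcommand\Imp\Rightarrow
\newcommand\set[2]{\{#1\mid #2\}}
\newcommand\CF[1]{\mathsf{CF}\,#1}
\newcommand\Lang[1]{\mathsf{Lang}\,#1}
\newcommand\KAR{\ensuremath{\mathsf{KAR}}}
\newcommand\KAG{\ensuremath{\mathsf{KAG}}}
\newcommand\All{\mathsf{All}}
\newcommand\Star{\mathsf{Star}}
\newcommand\I{\mathcal I}
\renewcommand\labelenumi{{\upshape(\roman{enumi})}}

\title{One-Sided Continuity Suffices for the\\ Equational Theory of Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
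We give a complete axiomatization of the equational theory of the context-free languages that is strictly weaker than that of Grathwohl, Henglein, and Kozen (2013): multiplication need be continuous on one side only. We show that the remaining side cannot be dropped, and that no finite set of instances of the continuity axiom is complete.
\end{abstract}

\section{Introduction}

Equivalence of context-free grammars is not recursively enumerable, so a complete set of laws for the context-free languages must have a noneffective ingredient. Grathwohl, Henglein, and Kozen \cite{GHK} identified one. They work with \emph{Chomsky algebras}, idempotent semirings with a least fixpoint operator $\mu$, and prove that an equation holds for context-free languages exactly when it holds in all Chomsky algebras satisfying the \emph{$\mu$-continuity} scheme
\begin{align}
a(\mu x.t)b &= \sum_{n\geq 0} a(nx.t)b.\label{ax:two}
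\end{align}
Here $nx.t$ is the $n$th approximant of $\mu x.t$ and the sum is a supremum. The scheme has an instance for every term $t$, and each instance has a context on both sides.

In this paper we ask how much of \eqref{ax:two} is needed. Our main result is that the left context can be removed from every instance and replaced by a single inequality of Kleene algebra. Over Chomsky algebras, the axioms
\begin{align}
(\mu x.t)b &= \sum_{n\geq 0} (nx.t)b,\label{ax:right}\\
b\cdot\mu x.(1+ax) &\leq \mu x.(b+xa)\label{ax:star}
\end{align}
are complete. They follow from \eqref{ax:two} and do not imply it.

The natural next step would be to remove the right context too, keeping the laws of Kleene algebra and
\begin{align}
\mu x.t &= \sum_{n\geq 0} nx.t.\label{ax:weak}
\end{align}
We show that this is impossible. The inequality
\begin{align}
pcp &\leq \mu x.(pq+qp+axb), &&\text{where } p=\mu x.(1+axb),\quad q=\mu x.(c+bxa),\label{eq:witness}
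\end{align}
is true of languages, but fails in a star-continuous Chomsky algebra that is a complete lattice and satisfies \eqref{ax:weak}.

One could instead keep both contexts and impose \eqref{ax:two} for fewer terms $t$. We prove that this never gives a weaker complete system: if such a system is complete, then it implies all of \eqref{ax:two}. We also show that a complete system needs terms with arbitrarily many free variables, terms with nested fixpoints, and terms denoting nonlinear languages.

\subsection{Related Work}

Lei\ss\ \cite{Leiss92} introduces the finitary theories \KAR\ and \KAG. Inequality \eqref{ax:star} is half of one of the two equations of \KAR. He asks for natural valid equations that go beyond \KAG, and \eqref{eq:witness} is an explicit one. Das, De, and Kuznetsov \cite{DDK} show that finitary theories of this kind are undecidable.

The completeness theorem of \cite{GHK} has been extended in several ways. Lei\ss\ \cite{Leiss16} shows that $\mu$-continuity passes to matrices. \'Esik and Kozen \cite{EK} describe free algebras for general signatures, and Mulder, Pous, and Wagemaker \cite{MPW} treat continuous models with hypotheses. In these works the operations are continuous in every argument. The closest result to ours is that of Das and De \cite{DD}, who strengthen \cite{GHK} to a cut-free calculus. Their infinitary rule has contexts on both sides. They also study leftmost non-wellfounded proofs for left-guarded expressions, and our completeness proof shares with these the idea of consuming a word from the left.

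For regular expressions, one induction rule of Kleene algebra suffices for completeness \cite{KS,DDP}, although it does not imply the other \cite{Kozen90}. Our main theorem is an infinitary counterpart for context-free languages. Our lower bounds are counterparts of the nonexistence of a finite equational basis for regular expressions \cite{Conway}.

Several tools are borrowed. Derivatives are due to Brzozowski \cite{Brz} and were studied for $\mu$-expressions by Thiemann \cite{Thiemann}. We remove left recursion by a star, as in the algebraic treatment of Greibach normal form \cite{EL}. Our models use completion by ideals \cite{Conway,Kozen90} and a tensor product similar to that of Hopkins and Lei\ss\ \cite{HL}. The coding of derivations by brackets goes back to Chomsky and Sch\"utzenberger \cite{CS}.

\section{Chomsky Algebras}

\subsection{$\mu$-Expressions}

We use the notation of \cite{GHK}. Fix an infinite set $X$ of variables, which also serve as letters. \emph{Terms} are built from $X$, $0$, and $1$ by $+$, $\cdot$, and the binders $\mu x$. The term $t[x/u]$ results from capture-avoiding substitution of $u$ for $x$. The approximants of $\mu x.t$ are $0x.t=0$ and $(n{+}1)x.t=t[x/nx.t]$. We abbreviate $\mu x.(1+ax)$ by $a^\star$.

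An idempotent semiring is ordered by $a\leq b\Leftrightarrow a+b=b$. It is a \emph{Chomsky algebra} if every finite system $p_1\leq x_1,\ldots,p_n\leq x_n$ has a least solution, where the $p_i$ are polynomials with coefficients in the semiring. A valuation $\sigma$ of $X$ in a Chomsky algebra extends to an \emph{interpretation} of all terms, with
\begin{align*}
\sigma(\mu x.t)=\text{the least $z$ such that }\sigma[x/z](t)\leq z
\end{align*}
(see \cite{GHK,EL}). The value $\sigma(t)$ is monotone in $\sigma$, and
\begin{align*}
\sigma(t[x/u])&=\sigma[x/\sigma(u)](t), & \sigma(t[x/\mu x.t])&=\sigma(\mu x.t).
\end{align*}
The values $\sigma(nx.t)$ increase with $n$ and lie below $\sigma(\mu x.t)$.

The set $\Lang X$ of all languages over $X$ and its subalgebra $\CF X$ of context-free languages are Chomsky algebras satisfying \eqref{ax:two}. The canonical interpretation $L$ is given by $L(x)=\{x\}$. Any interpretation $\tau$ in languages acts on languages by substitution, and $\tau(t)=\tau(L(t))$. We call $s=t$ \emph{valid} if $L(s)=L(t)$, and likewise for inequalities. A set of axioms is \emph{complete} if every Chomsky algebra satisfying it satisfies all valid equations.

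In every Chomsky algebra,
\begin{align}
\eps\in L(t)\ \Imp\ 1\leq\sigma(t).\label{eq:null}
\end{align}
Indeed, if $\eps\in\tau(t)$ implies $1\leq\sigma(t)$ for variables $t$, then it does so for all terms, by structural induction. For $\mu x.p$, apply the hypothesis for $p$ to the successive approximants.

\subsection{Forms of $\mu$-Continuity}

For a given term $\mu x.t$, we call \eqref{ax:two}, \eqref{ax:right}, and \eqref{ax:weak} its \emph{two-sided}, \emph{right}, and \emph{weak instance}. Each asserts that, for all values of $a$, $b$, and the free variables, the supremum exists and equals the left-hand side. A Chomsky algebra satisfying all instances of the respective kind is \emph{$\mu$-continuous}, \emph{right $\mu$-continuous}, or \emph{weakly $\mu$-continuous}. It is \emph{star-continuous} if it satisfies the two-sided instance for $a^\star$.

Star-continuity gives $\mu x.(b+xa)=ba^\star$ and $\mu x.(b+ax)=a^\star b$, hence \eqref{ax:star} and the equations of \KAR. It also gives the equations of \KAG,
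\begin{align*}
\mu x.(s+rx)&=\mu x.(r^\star s), & \mu x.(s+xr)&=\mu x.(sr^\star),
\end{align*}
in which $x$ may occur in $r$ and $s$. These follow by the law $\mu x.t[y/x]=\mu x.\mu y.t$ of least fixpoints.

We use \eqref{ax:star} only through its consequence
\begin{align}
ba\leq b\ \Imp\ ba^\star\leq b.\label{ax:ind}
\end{align}

\subsection{Derivatives}

\begin{lemma}\label{lem:der}
For each term $t$ and each $a\in X$ there is a term $\partial_at$ such that
\begin{enumerate}
\item $aw\in L(t)$ implies $w\in L(\partial_at)$;
\item $a\cdot\partial_at\leq t$ holds in all Chomsky algebras satisfying \eqref{ax:star}.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of binders in $t$ and then on its length. Put $\partial_aa=1$, and $\partial_at=0$ for the other variables and the constants. Put $\partial_a(s+t)=\partial_as+\partial_at$. Let $\partial_a(st)$ be $(\partial_as)t+\partial_at$ if $\eps\in L(s)$, and $(\partial_as)t$ otherwise. Both properties are immediate in these cases, using \eqref{eq:null}.

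Now let $m=\mu x.p$, where we may take $x\neq a$. Let $q=p[x/1+x]$ if $\eps\in L(m)$, and $q=p$ otherwise. Then $q$ has fewer binders than $m$, and $q[x/m]=m$ holds in all Chomsky algebras by \eqref{eq:null}. Define
\begin{align*}
d&=(\partial_aq)[x/m], & e&=(\partial_xq)[x/m], & \partial_am&=de^\star.
\end{align*}
Substituting $m$ for $x$ in $a\cdot\partial_aq\leq q$ and $x\cdot\partial_xq\leq q$ gives $ad\leq m$ and $me\leq m$. By \eqref{ax:ind}, $ade^\star\leq me^\star\leq m$, which is (ii).

For (i), we show by induction on $n$ that $aw\in L(nx.p)$ implies $w\in L(de^\star)$. The case $n=0$ is vacuous. By the choice of $q$, a word $aw\in L((n{+}1)x.p)$ arises from some $y\in L(q)$ by replacing each $x$ with a \emph{nonempty} word of $L(nx.p)$. So $y$ begins with $a$ or with $x$. If $y=ay'$, then $y'\in L(\partial_aq)$ and $w\in L(d)$. If $y=xy'$, then $y'\in L(\partial_xq)$, and $w=w_1w_2$ with $aw_1\in L(nx.p)$ and $w_2\in L(e)$. In both cases $w\in L(de^\star)$.
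\end{proof}

Fix a choice of the terms $\partial_at$, and put $\partial_\eps t=t$ and $\partial_{ua}t=\partial_a\partial_ut$. Then $\partial_{uv}t=\partial_v\partial_ut$, and $u\in L(t)$ implies $\eps\in L(\partial_ut)$.

The rest of this section is needed only for the lower bounds in \S\ref{sec:sharp} and \S\ref{sec:terms}.

\subsection{Chains and Ideals}

Let $C$ be $\CF X$ or $\Lang X$, and let $\Gamma$ be a set of terms of the form $\mu x.t$. We write $\All$ for the set of all such terms and $\Star$ for $\{a^\star\}$. A \emph{$\Gamma$-chain} is a sequence $(AF_nB)_{n\geq0}$, where
\begin{align}
A,B&\in C, & F_n&=\tau(nx.t), & F&=\tau(\mu x.t)\label{eq:chain}
\end{align}
for some $\mu x.t\in\Gamma$ and some interpretation $\tau$ in $C$. Its \emph{limit} is its union $AFB$. A \emph{$\Gamma$-ideal} is a subset of $C$ that contains $\emptyset$ and is closed under subsets in $C$, finite unions, and limits of $\Gamma$-chains.

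In checking closure under limits we need only consider \emph{proper} chains, those that are not eventually constant. In a proper chain, $A$ and $B$ are nonempty and $F$ is infinite.

When $C=\CF X$, rename $x$ so that it does not occur as a letter in the values of the free variables, and call $Q=\tau[x/\{x\}](t)$ the \emph{body} of the chain. Then $F_{n+1}$ is obtained from $Q$ by substituting $F_n$ for $x$. The body of a proper chain has a word that contains $x$ and is not $x$ itself, since otherwise $F=F_1$. The letters $A,B,F_n,F,Q$ keep these meanings whenever a chain is under discussion.

A context-free language is \emph{$\Gamma$-accessible} if it belongs to every $\Gamma$-ideal of $\CF X$ that contains its finite subsets. A substitution $\theta$ of context-free languages for letters takes $\Gamma$-chains to $\Gamma$-chains, so the preimage of a $\Gamma$-ideal under $\theta$ is a $\Gamma$-ideal. In particular, homomorphic images of $\Gamma$-accessible languages are $\Gamma$-accessible.

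\subsection{A Family of Models}

Given sets $\Gamma$ and $\Delta$, let $M$ consist of the relations $R\subs C\times C$ such that every section $\set A{(A,D)\in R}$ is a $\Gamma$-ideal and every section $\set D{(A,D)\in R}$ is a $\Delta$-ideal. Since $M$ is closed under intersections, it is a complete lattice. Its least element $0$ consists of the pairs with an empty component. Let $A\otimes D$ be the least element of $M$ containing $(A,D)$. The operation $\otimes$ preserves finite joins in each argument, limits of $\Gamma$-chains in the first, and limits of $\Delta$-chains in the second.

For $E\in C$ and $R\in M$ define
\begin{align*}
ER&=\sum_{(A,D)\in R}EA\otimes D, & RE&=\sum_{(A,D)\in R}A\otimes DE.
\end{align*}
If $R'\in M$, then $R''=\set{(A,D)}{(EA,D)\in R'}$ is in $M$, and $ER\leq R'$ iff $R\leq R''$. Hence $R\mapsto ER$ preserves all suprema, and $E(A\otimes D)=EA\otimes D$. The same holds on the right. Every element of $M$ is a supremum of elements $A\otimes D$. Checking on these, we see that the two actions commute, are associative and unital, and preserve finite joins in $E$.

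Adjoin a new top element $\infty$ to $M$. Let $E\infty=\infty E$ be $\infty$ if $E\neq\emptyset$ and $0$ otherwise. For $R,R'\in M\cup\{\infty\}$, let $RR'$ be $\infty$ if both are nonzero and $0$ otherwise. Define
\begin{align*}
K_{\Gamma,\Delta}&=C\times(M\cup\{\infty\}), & (A,R)(B,R')&=(AB,\ AR'+RB+RR'),
\end{align*}
with componentwise addition. None of the products $AB$, $AR'$, $RB$, $RR'$ vanishes unless a factor does. So the product $RR'$ is associative, additive in each argument, and compatible with the actions, and $K_{\Gamma,\Delta}$ is an idempotent semiring with unit $(\{\eps\},0)$.

Write $z=(\pi z,\lambda z)$. The \emph{degree} of $z$ is $2$ if $\lambda z=\infty$, is $1$ if $\lambda z\in M-\{0\}$, is $0$ if $\lambda z=0$ and $\pi z\neq\emptyset$, and is $-\infty$ if $z=0$. The degrees form a finite Chomsky algebra under maximum and addition truncated at $2$. Both $\pi$ and $\deg$ are semiring homomorphisms.

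\begin{lemma}\label{lem:chomsky}
$K_{\Gamma,\Delta}$ is a Chomsky algebra, and $\pi$ and $\deg$ commute with the interpretation of terms.
\end{lemma}
\begin{proof}
The first components of a polynomial system form a system over $C$. Take its least solution. With these values fixed, the second components form a monotone system over the complete lattice $M\cup\{\infty\}$, which has a least solution by the Knaster--Tarski theorem. By monotonicity, the resulting solution lies below every other.

The second claim is proved by induction on terms. For the binder, let $z$ be the least prefixpoint of a monotone map $f$ with $\pi\circ f=g\circ\pi$ and $\deg\circ f=h\circ\deg$. Let $A$ and $d$ be the least prefixpoints of $g$ and $h$. Then $A\subs\pi z$ and $d\leq\deg z$. Since $(A,\infty)$ is a prefixpoint of $f$, we have $\pi z=A$. The greatest element with first component contained in $A$ and degree at most $d$ is also a prefixpoint of $f$, so $\deg z=d$.
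\end{proof}

\begin{lemma}\label{lem:model}
$K_{\Gamma,\Delta}$ is weakly $\mu$-continuous. It satisfies the right instances for $\Gamma$ and the two-sided instances for $\Gamma\cap\Delta$.
\end{lemma}
\begin{proof}
Write $z_n\nearrow z$ if $z_0\leq z_1\leq\cdots\leq z$, all these elements have the same degree, $\lambda z=\sum_n\lambda z_n$, and all the elements are equal in case the degree is $0$. We claim that
\begin{align}
\text{if $\sigma_n(y)\nearrow\sigma(y)$ for all variables $y$, then $\sigma_n(s)\nearrow\sigma(s)$ for all terms $s$.}\label{eq:steady}
\end{align}
The conditions on order and degree follow from monotonicity and Lemma \ref{lem:chomsky}, and nothing more is needed in degrees $-\infty$ and $2$. For degrees $0$ and $1$ we use induction on $s$. Sums are clear. In a product, one factor has degree $0$ and so is constant, and the actions preserve suprema in $M$.

For $s=\mu y.p$, put $z_n=\sigma_n(s)$ and $z=\sigma(s)$. In degree $0$, the induction hypothesis gives $\sigma_n[y/z_0](p)\nearrow\sigma[y/z_0](p)$. This sequence starts with $z_0$, so $\sigma[y/z_0](p)=z_0$, whence $z=z_0$. In degree $1$, put $z'=(\pi z,\sum_n\lambda z_n)\leq z$. Then $z_n\nearrow z'$, so
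\begin{align*}
z_n=\sigma_n[y/z_n](p)\nearrow\sigma[y/z'](p).
\end{align*}
Thus $\sigma[y/z'](p)$ has second component $\lambda z'$. It lies below $z$, hence below $z'$, and so $z=z'$. This proves \eqref{eq:steady}.

Now let $z_n=\sigma(nx.t)$ and $z=\sigma(\mu x.t)$. By Lemma \ref{lem:chomsky}, $\pi z=\bigcup_n\pi z_n$, and $\deg z_n=\deg z$ for large $n$. If this degree is not $1$, then $z=\sum_nz_n$ follows. If it is $1$, put $z'=(\pi z,\sum_n\lambda z_n)$. After dropping finitely many terms, $z_n\nearrow z'$, so $z_{n+1}\nearrow\sigma[x/z'](t)$ by \eqref{eq:steady}. As before, $z=z'$. This is weak $\mu$-continuity.

Finally, compare $azb$ with the sequence $az_nb$. The first components converge and the degrees eventually agree, so we need only consider second components when $\deg(azb)=1$. If $\deg z=1$, then $a$ and $b$ have degree $0$, and we use that the actions preserve suprema. Otherwise $z=(F,0)$ and $z_n=(F_n,0)$ as in \eqref{eq:chain}, with $\tau=\pi\circ\sigma$. If $\deg b=1$, then $a=(A,0)$, and for $\mu x.t\in\Gamma$,
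\begin{align*}
\lambda(azb)=\sum_{(B,D)\in\lambda b}AFB\otimes D=\sum_n\sum_{(B,D)\in\lambda b}AF_nB\otimes D=\sum_n\lambda(az_nb).
\end{align*}
The case $\deg a=1$ is symmetric and uses $\mu x.t\in\Delta$. It does not arise in a right instance.
\end{proof}

We evaluate terms in $K_{\Gamma,\Delta}$ as follows. Reserve a variable $c$ and identify $R\in M$ with $(\emptyset,R)$. Let $\iota(c)=\{\eps\}\otimes\{\eps\}$, and $\iota(y)=(\{y\},0)$ for $y\neq c$. If $c$ is not free in $s$ or $s'$, then $\iota(s)=(L(s),0)$ by Lemma \ref{lem:chomsky}, and
\begin{align}
\iota(scs')&=L(s)\otimes L(s'), & \iota(\mu x.(r+sxs'))&=\sum_nL(s)^n\,\iota(r)\,L(s')^n.\label{eq:eval}
\end{align}
The second equation holds by weak $\mu$-continuity whenever $\iota(r)\in M$ and $x$ is not free in $r,s,s'$.

\section{Main Results}

\subsection{Completeness}

The proof in \cite{GHK} shows that the value of a term is the supremum of the values of its words. This can fail under our axioms (Theorem \ref{thm:sharp}(i)). We compare a term only with upper bounds that are themselves values of terms, so that a left context can be moved across the inequality as a derivative.

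\begin{lemma}\label{lem:main}
Let $\sigma$ be an interpretation in a right $\mu$-continuous Chomsky algebra $K$ satisfying \eqref{ax:star}. Let $s,t$ be terms and $b\in K$. If $b\leq\sigma(\partial_ut)$ for all $u\in L(s)$, then $\sigma(s)b\leq\sigma(t)$.
\end{lemma}
\begin{proof}
For a language $A$, let $\Omega(A)$ be the set of $z\in K$ such that, for all terms $t$ and all $b\in K$,
\begin{align*}
\Big(\bigwedge_{u\in A}b\leq\sigma(\partial_ut)\Big)\ \Imp\ zb\leq\sigma(t).
\end{align*}
The set $\Omega(A)$ contains $0$, is closed under $+$, and grows with $A$. We have $1\in\Omega(\{\eps\})$, and $\sigma(a)\in\Omega(\{a\})$ for $a\in X$ by Lemma \ref{lem:der}(ii). Moreover,
\begin{align*}
\Omega(A)\,\Omega(B)\subs\Omega(AB).
\end{align*}
To see this, let $z\in\Omega(A)$ and $z'\in\Omega(B)$, and suppose $b\leq\sigma(\partial_v\partial_ut)$ for all $u\in A$ and $v\in B$. Then $z'b\leq\sigma(\partial_ut)$ for each $u\in A$, and therefore $zz'b\leq\sigma(t)$.

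We prove the following by induction on $s$: if $\rho$ is an interpretation in $K$ and $\tau$ is one in languages, and $\rho(y)\in\Omega(\tau(y))$ for all variables $y$, then $\rho(s)\in\Omega(\tau(s))$. The properties above cover every case except $s=\mu x.p$. In that case put $A=\tau(s)$. For $z\in\Omega(A)$, the induction hypothesis gives
\begin{align*}
\rho[x/z](p)\in\Omega(\tau[x/A](p))=\Omega(A).
\end{align*}
Starting from $z=0$, we obtain $\rho(nx.p)\in\Omega(A)$ for all $n$. So if $b\leq\sigma(\partial_ut)$ for all $u\in A$, then by \eqref{ax:right},
\begin{align*}
\rho(s)b=\sum_n\rho(nx.p)b\leq\sigma(t).
\end{align*}
This completes the induction. The lemma is the case $\rho=\sigma$, $\tau=L$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For any terms $s$ and $t$, the following are equivalent:
\begin{enumerate}
\item $s=t$ holds in all right $\mu$-continuous Chomsky algebras satisfying $ba^\star\leq\mu x.(b+xa)$.
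\item $s=t$ holds in all $\mu$-continuous Chomsky algebras.
\item $s=t$ holds in $\CF Y$ for every set $Y$.
\item $L(s)=L(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each statement specializes to the next, since \eqref{ax:two} implies \eqref{ax:right} and \eqref{ax:star} and holds in $\CF Y$. Assume (iv), and let $\sigma$ be an interpretation in an algebra as in (i). For $u\in L(s)=L(t)$ we have $\eps\in L(\partial_ut)$, so $1\leq\sigma(\partial_ut)$ by \eqref{eq:null}. Lemma \ref{lem:main} with $b=1$ gives $\sigma(s)\leq\sigma(t)$. Exchanging $s$ and $t$ gives equality.
\end{proof}

\begin{corollary}
$\CF X$ is freely generated by $X$ among the right $\mu$-continuous Chomsky algebras satisfying \eqref{ax:star}.
\end{corollary}
\begin{proof}
Given a valuation $\sigma$ in such an algebra, the map $\bar\sigma(L(s))=\sigma(s)$ is well defined by Theorem \ref{thm:main}. By the substitution property it commutes with the interpretation of all terms. It is unique because every context-free language is of the form $L(s)$.
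\end{proof}

\begin{remark}
Reversing products gives the mirror image of the theorem. The proof also applies to any Chomsky algebra satisfying \eqref{ax:star} that is a complete lattice in which the maps $z\mapsto zb$ preserve all suprema, without assuming \eqref{ax:weak}. There $\Omega(A)$ has a greatest element, which is a prefixpoint of $z\mapsto\rho[x/z](p)$, and $\Omega(A)$ is closed downward.
\end{remark}

\subsection{Sharpness}\label{sec:sharp}

The next theorem shows that the new axioms are strictly weaker than \eqref{ax:two}, that \eqref{ax:star} cannot be omitted, and that the context in \eqref{ax:right} cannot be omitted.

\begin{theorem}\label{thm:sharp}
There are Chomsky algebras, each a complete lattice, with the following properties:
\begin{enumerate}
\item right $\mu$-continuous and star-continuous, but not $\mu$-continuous;
\item right $\mu$-continuous, but violating the valid inequality \eqref{ax:star};
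\item weakly $\mu$-continuous and star-continuous, but violating the valid inequality \eqref{eq:witness}.
\end{enumerate}
\end{theorem}
\begin{proof}
We use $K_{\All,\Star}$, $K_{\All,\emptyset}$, and $K_{\Star,\Star}$ over $C=\Lang X$. The continuity properties hold by Lemma \ref{lem:model}. For $d\in\mathbb Z$ let $E_d=\set{a^ib^j}{i-j=d}$. This language contains no set $uw^\star v$ with $w\neq\eps$: such a $w$ would have to be a power of one letter, and would change $i-j$. So no proper $\Star$-chain lies within $E_d$.

(i) The pairs $(A,D)$ such that $A=\emptyset$ or $D$ is a finite subset of $E_0$ form an element of $M$. It lies above $\iota(c\cdot nx.(1+axb))$ for every $n$, but not above $\iota(c\cdot\mu x.(1+axb))=\{\eps\}\otimes E_0$.

(ii) The pairs $(A,D)$ such that $A=\emptyset$ or $D$ is finite form an element of $M$. By \eqref{eq:eval} it lies above $\iota(\mu x.(c+xa))$, but not above $\iota(ca^\star)$.

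(iii) Inequality \eqref{eq:witness} is valid, because for $n\geq m$,
\begin{align*}
a^nb^n\,c\,a^mb^m=a^m\,(a^{n-m}b^{n-m})(b^mca^m)\,b^m,
\end{align*}
and symmetrically for $n\leq m$. Under $\iota$ its two sides have the values
\begin{align*}
E_0\otimes E_0\qquad\text{and}\qquad\sum_{i,k\geq0}\big(a^iE_0b^k\otimes\{a^kb^i\}+\{a^ib^k\}\otimes a^kE_0b^i\big).
\end{align*}
Let $R$ consist of the pairs $(A,D)$ such that $A\times D\subs\bigcup_dE_d\times E_{-d}$ and at least one of $A,D$ is finite. A section of $R$ at a nonempty language is $\{\emptyset\}$, or consists of all subsets or all finite subsets of some $E_d$. Hence $R\in M$. It lies above the second value, and $(E_0,E_0)\notin R$.
\end{proof}

\subsection{Restricting the Terms}\label{sec:terms}

We now extend the argument for (iii) to an arbitrary set $\Gamma$. From here on $C=\CF X$, the lattice $M$ is that of $K_{\Gamma,\Gamma}$, and chains, ideals, and accessibility refer to $\Gamma$. Inside a term, a context-free language stands for some term denoting it. New letters are chosen different from $c$.

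\begin{lemma}\label{lem:test}
Let $P\in\CF X$, and let $H$ be a symmetric relation on words such that
\begin{align}
P\otimes P\leq\sum\set{A\otimes D}{A\times D\subs H,\ \text{$A$ or $D$ finite}}.\label{eq:test}
\end{align}
Let $\I$ be an ideal containing the finite subsets of $P$. Call $A$ \emph{small} if $A\cap P$ is contained in a member of $\I$. Suppose that for each $v\in P$, every proper chain of small subsets of $H_v=\set u{(u,v)\in H}$ has a small limit. Then $P\in\I$.
\end{lemma}
\begin{proof}
Let $R$ consist of the pairs $(A,D)$ with $A\times D\subs H$ and $A$ or $D$ small. If $D$ is small, the section of $R$ at $D$ consists of all context-free subsets of $\bigcap_{v\in D}H_v$, and is an ideal. Otherwise it consists of the small ones. In that case $D$ contains some $v\in P$, so the section is an ideal by hypothesis. By symmetry, $R\in M$. Finite sets are small, so \eqref{eq:test} gives $(P,P)\in R$. Thus $P$ is small, and $P\in\I$.
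\end{proof}

We apply this twice. The first application supplies the linear languages, which are needed in the second.

\begin{lemma}\label{lem:linear}
If $K_{\Gamma,\Gamma}$ satisfies all valid equations, then every linear language is accessible.
\end{lemma}
\begin{proof}
Take a linear grammar with start symbol $S$. Using new letters, replace each rule $r$ of the form $V\to uV'v$ by $V\to a_rV'b_r$, and each terminal rule $r$ for $V$ by $V\to e_r$. Let $P_V$ be the language of $V$ in the new grammar. The original language is a homomorphic image of $P=P_S$, so it suffices to treat $P$. Fix an ideal $\I$ containing the finite subsets of $P$.

Let $\alpha,\beta,\eta$ be the sets of letters $a_r,b_r,e_r$, and let $N=\bigcup_VP_V$. Say that the words of $\alpha^n\eta\beta^n$ have \emph{radius} $n$. A word of $P$ of radius at least $m$ lies in $\alpha^mN\beta^m$. So with $q=\mu x.(c+\beta x\alpha)$, the inequality
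\begin{align*}
PcP\leq\mu x.(Nq\eta+\eta qN+\alpha x\beta)
\end{align*}
is valid. By \eqref{eq:eval}, it gives \eqref{eq:test} for the symmetric closure $H$ of $\bigcup_{i,k}\alpha^iN\beta^k\times\alpha^k\eta\beta^i$. If $v\in P$ has radius $m$, then
\begin{align}
H_v\subs\bigcup_{i\leq m}\alpha^iN\beta^i.\label{eq:section}
\end{align}

Consider a proper chain of small subsets of $H_v$. The number of $\eta$-letters is constant on $AFB$, and so is the number of $\alpha$-letters minus the number of $\beta$-letters. Both numbers are therefore constant on each of $A$, $F$, and $B$. A factor without an $\eta$-letter lies in some $\alpha^i$ or $\beta^i$, and is finite. Since $F$ is infinite, $A\subs\alpha^i$ and $B\subs\beta^j$ for some $i,j$. Assume $j\geq i$, the other case being symmetric. Each $f\in F$ is then $yf'$, with $y\in\alpha^{j-i}$ and $f'\in\alpha^n\eta\beta^n$ for some $n$.

The body has a word other than $x$ that contains $x$. Replacing all but one $x$ in it by words of $F$, we obtain $w_1Fw_2\subs F$ with $w_1w_2\neq\eps$. Counting letters gives $w_1\in\alpha^k$ and $w_2\in\beta^k$ with $k\geq1$, and by iterating we may assume $k>m+j$. Fix $u\in A$ and $u'\in B$. By \eqref{eq:section}, deleting $m$ letters at each end of $uw_1yf'w_2u'$ leaves a word of $N$. In a word of $N$, each $b_r$ determines the letter $a_r$ opposite it and the nonterminal that derives the factor between them. So $w_2$ determines $y$, and also a nonterminal $V$ with $f'\in P_V$. As $w_2$ does not depend on $f$, we have $F\subs yP_V$ for a single $y$ and $V$.

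The sets $P_V$ are disjoint. So for any $u\in A$ and $u'\in B$, if $uFu'$ meets $P$, then $S$ derives $uyVu'$, and $uFu'\subs P$. In that case each $uF_nu'$ is in $\I$, and hence so is $uFu'$. Since $A$ and $B$ are finite, $AFB$ is small. Lemma \ref{lem:test} gives $P\in\I$.
\end{proof}

\begin{lemma}\label{lem:all}
If $K_{\Gamma,\Gamma}$ satisfies all valid equations, then every context-free language is accessible.
\end{lemma}
\begin{proof}
We may disregard the empty word and take a grammar in Chomsky normal form with start symbol $S$. Regard its rules as new letters, and add a letter $\sharp$ to form an alphabet $Y$. Replace each binary rule $r\colon V\to V'V''$ by $V\to rV'V''\sharp$, and each terminal rule $r$ for $V$ by $V\to r$. Let $P_V$ be the language of $V$. Again it suffices to treat $P=P_S$. Fix an ideal $\I$ containing its finite subsets.

Let $N=Y\cup\bigcup_VP_V$. The sentential forms in a derivation of $u\in P$ take exactly the lengths $1,4,7,\ldots,|u|$. Thus if $u,v\in P$ and $|u|\geq|v|$, then $u\in N^{|v|}$. So
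\begin{align*}
PcP\leq\mu x.(c+NxY)+\mu x.(c+YxN)
\end{align*}
is valid. It gives \eqref{eq:test} for the symmetric closure $H$ of $\bigcup_nN^n\times Y^n$. Here $H_v\subs\bigcup_{n\leq|v|}N^n$.

Let $G$ be the free group on the nonterminals and $\sharp$. Define a homomorphism $\varphi:Y^\star\to G$ by $\varphi(\sharp)=\sharp$, by $\varphi(r)=V$ for a terminal rule for $V$, and by $\varphi(r)=V(V'V''\sharp)^{-1}$ for a binary rule as above. Then $\varphi$ has the constant value $V$ on $P_V$, so $\varphi(H_v)$ is finite. Moreover,
\begin{align}
P=\varphi^{-1}(S).\label{eq:fibre}
\end{align}
To prove this, we show that the reduced form of $\varphi(w)$ either is a positive word that derives $w$, or begins with $yV\sharp^{-1}$ for some positive word $y$ and nonterminal $V$. This is true of $w=\eps$. Prefixing $\sharp$ or a terminal rule to $w$ preserves each alternative. Now prefix a binary rule $V\to V'V''$. If the reduced form begins with $V'V''\sharp$, that prefix is replaced by $V$, which preserves each alternative. Otherwise the new reduced form begins with $V\sharp^{-1}$. This proves \eqref{eq:fibre}.

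Write $E^g=E\cap\varphi^{-1}(g)$. If $E$ is context-free and $\varphi(E)$ is finite, then $E^g$ is context-free. Indeed, in a grammar for $E$ without useless symbols, each nonterminal takes finitely many values in $G$, and these can be recorded in the nonterminals.

Consider a proper chain of small subsets of $H_v$. The sets $\varphi(A)$, $\Phi=\varphi(F)$, and $\varphi(B)$ are finite. By \eqref{eq:fibre}, $AFB\cap P$ is a finite union of sets $A^gF^hB^k$ with $ghk=S$. Fix such a triple. Each $A^gF_n^hB^k$ is in $\I$, and by Lemma \ref{lem:test} it remains to prove that $A^gF^hB^k\in\I$. If $\Phi=\{h\}$, these sets form a chain and we are done.

Suppose $|\Phi|\geq2$. A free group has a total order invariant under multiplication on both sides \cite{Neumann}. If a word of the body $Q$ contained $x$ twice, we would have $g_1\Phi g_2\Phi g_3\subs\Phi$ for some $g_1,g_2,g_3\in G$. This is impossible, as $g_1(\min\Phi)g_2\Phi g_3$ already has $|\Phi|$ elements and $g_1(\max\Phi)g_2(\max\Phi)g_3$ exceeds them all. Next, if $uxu'\in Q$, then $f\mapsto\varphi(u)f\varphi(u')$ is a strictly increasing map of the finite set $\Phi$ to itself, hence the identity. With $Q_1=Q\cap Y^\star xY^\star$, it follows that
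\begin{align}
F_n^h=\set{u_1\cdots u_l\,w\,u'_l\cdots u'_1}{0\leq l<n,\ u_ixu'_i\in Q_1,\ w\in F_1^h}.\label{eq:spine}
\end{align}

Take a grammar for $Q_1$ in Chomsky normal form without useless symbols, with start symbol $S_1$. Each nonterminal derives either only words with one $x$ or only words without $x$. Regard those of the second kind as terminals. The rules for those of the first kind then form a linear grammar. Replace each rule $V\to x$ by $V\to W$, and add the rules
\begin{align*}
S_0&\to y_1Wy_3, & W&\to S_1\mid y_2,
\end{align*}
with new nonterminals $S_0,W$ and new letters $y_1,y_2,y_3$. Let $\Lambda$ be the linear language of $S_0$. Let $\theta$ substitute $A^g,F_1^h,B^k$ for $y_1,y_2,y_3$, and substitute for each nonterminal of the second kind its language.

By \eqref{eq:spine}, $\theta(\Lambda)=A^gF^hB^k$, and each single word of $\Lambda$ is mapped into some $A^gF_n^hB^k$. So the ideal $\theta^{-1}(\I)$ contains the finite subsets of $\Lambda$. By Lemma \ref{lem:linear} it contains $\Lambda$, as required.
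\end{proof}

\begin{theorem}\label{thm:minimal}
A set of two-sided and weak instances is complete if and only if every Chomsky algebra satisfying it is $\mu$-continuous.
\end{theorem}
\begin{proof}
Sufficiency is part of Theorem \ref{thm:main}. Conversely, suppose the set is complete, and let $\Gamma$ consist of the terms whose two-sided instances it contains. By Lemma \ref{lem:model}, $K_{\Gamma,\Gamma}$ is a model. By Lemma \ref{lem:all}, every context-free language is accessible.

Let $\sigma$ be an interpretation in any model $K$. By completeness, $\bar\sigma(L(s))=\sigma(s)$ defines a map $\CF X\to K$, and it commutes with the interpretation of terms. Since $K$ satisfies the two-sided instances for $\Gamma$, the set
\begin{align*}
\I=\set{A\in\CF X}{a\,\bar\sigma(A)\,b\leq w}
\end{align*}
is an ideal for any $a,b,w\in K$. Let $\mu x.t$ be arbitrary, and suppose $a\,\sigma(nx.t)\,b\leq w$ for all $n$. Then $\I$ contains the finite subsets of $L(\mu x.t)$, and hence this language itself. Thus $a\,\sigma(\mu x.t)\,b\leq w$, which proves \eqref{ax:two}.
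\end{proof}

This also limits the one-sided system. If \eqref{ax:star} and the right instances for $\Gamma$ are complete, then the two-sided instances for $\Gamma\cup\Star$ are complete, and so they imply $\mu$-continuity.

We finish by excluding the natural candidates for $\Gamma$. The argument for (ii) below is a variant of the classical fact that the Dyck language has infinite index \cite{Salomaa}.

\begin{theorem}\label{thm:finite}
Let $k\geq0$, and let $\Gamma$ be either
\begin{enumerate}
\item the set of terms $\mu x.t$ that have at most $k$ free variables or in which $t$ has no binder; or
\item the set of terms $\mu x.t$ such that $L(\mu x.t)$ is linear.
\end{enumerate}
Then the two-sided instances for $\Gamma$, together with weak $\mu$-continuity and \KAG, are not complete. In particular, no finite set of instances of $\mu$-continuity is complete.
\end{theorem}
\begin{proof}
In both cases $\Gamma$ contains $a^\star$, so $K_{\Gamma,\Gamma}$ satisfies the stated axioms. By Lemma \ref{lem:all}, it suffices to find a context-free language $P$ that is not accessible. Say that a language \emph{omits} $w$ if none of its words has $w$ as a factor.

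(i) Take a directed graph with two vertices, $k+1$ loops at each, and an edge in each direction between them. Regard the edges as letters. Let $P=\set{ue\bar u}{u\text{ is a path}}$, where $e$ is a new letter and $\bar u$ is the reversal of $u$ written in a disjoint copy of the alphabet. Let $\I$ consist of the context-free subsets of $P$ that omit some path. It contains the finite subsets of $P$ but not $P$. It is closed under finite unions, since any two paths are factors of a third.

Consider a proper chain in $\I$. The two halves of a word of $P$ determine each other. So two words without $e$ that complete the same context to words of $P$ are equal. Since $F$ is infinite, its words contain $e$, and $A=\{u\}$ and $B=\{u'\}$ are singletons. A word of $Q$ that contains $x$ contains it once and has no $e$. Let $U$ be the set of parts preceding $x$ in such words. By the same observation, every variable of $t$ that contributes to a word of $U$ has a singleton value under $\tau$.

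We claim that $U\subs U_0^\star$ for a finite set $U_0$ containing no positive power of some loop $\ell$. If there are at most $k$ free variables, let $U_0$ consist of the singleton values just mentioned; there are more than $k$ loops. If $t$ has no binder, then $L(t)$ is finite and we take $U_0=U$. Every word of $U^\star$ is a path, so $U$ cannot contain positive powers of loops at both vertices. This proves the claim.

It follows that $uU^\star$ omits $\ell^d$ for some $d$. Let $w$ be a path omitted by $uF_1u'$. The first half of any word of $uFu'$ is a word of $uU^\star$ followed by a prefix of a word of $F_1$. So $uFu'$ omits every path of the form $\ell^dw'w$, and such a path exists. Thus $\I$ is an ideal.

(ii) Let $P$ be the Dyck language with opening bracket $a$ and closing bracket $b$. Let $\I$ consist of the context-free subsets of $P$ that omit some word over $\{a,b\}$. It contains the finite subsets of $P$ but not $P$, and is closed under finite unions.

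The limit of a proper chain in $\I$ has the form $\theta(\Lambda)$, where $\Lambda$ is linear and $\theta$ is a substitution. We may assume $\theta(y)\neq\emptyset$ for every letter $y$ occurring in $\Lambda$. Each such $\theta(y)$ consists of factors of words of a single member of the chain. So these finitely many languages omit a common word $w$, which we may extend to lie in $P$.

Take a grammar for $\Lambda$ without useless symbols, with rules of the forms $V\to yV'$, $V\to V'y$, and $V\to\eps$. Call a word \emph{central} if it lies in the $\theta$-image of the language of a nonterminal. Each nonterminal has a fixed context that completes all its central words to Dyck words. So for some $d$, no central word has a prefix with an excess of $d$ or more $b$'s, or a suffix with an excess of $d$ or more $a$'s.

Suppose $(a^dwb^d)^2$ occurs in a word of $\theta(\Lambda)$. One copy of $a^dwb^d$ lies entirely to one side of the position where the rule $V\to\eps$ is applied, say the left. Its factor $w$ does not lie within the image of one letter. So some central word starts inside $w$ and includes the following $b^d$. A suffix of $w$ has at least as many $b$'s as $a$'s, and this contradicts the choice of $d$. The other side is symmetric. Thus $\theta(\Lambda)\in\I$, and $\I$ is an ideal.
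\end{proof}

\begin{remark}
In case (i), every subalgebra of $K_{\Gamma,\Gamma}$ generated by $k$ elements is $\mu$-continuous, since its elements are values of terms with at most $k$ free variables. So $K_{\Gamma,\Gamma}$ satisfies every universal formula in $k$ variables, finite or infinitary, that holds in all $\mu$-continuous Chomsky algebras. No set of such formulas is complete.
\end{remark}

\section{Conclusion}

Over Chomsky algebras, right $\mu$-continuity and one inequality of Kleene algebra axiomatize the equational theory of the context-free languages. This extends the theorem of \cite{GHK} to a strictly larger class of algebras. Neither the inequality nor the remaining context can be dropped. Among systems of instances of $\mu$-continuity, one-sided instances are the only way to obtain a strictly weaker complete system.

Lei\ss\ \cite{Leiss92} asked for natural equations that hold in all continuous models but do not follow from \KAG. Some such equations must exist for reasons of computability, and \cite{GHK} responds with an infinitary system. Inequality \eqref{eq:witness} is a concrete example in three variables. It says only that in a word $a^nb^nca^mb^m$, either $n\geq m$ or $m\geq n$. It remains unprovable when star-continuity and weak $\mu$-continuity are added to \KAG.

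We have not determined exactly which sets of one-sided instances are complete. Theorem \ref{thm:minimal} gives a necessary condition for sets of right instances. We do not know whether it is sufficient, nor what can be gained by mixing right instances with their mirror images.

\end{document}
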